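\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Coass}{\operatorname{Coass}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathsf{R}Hom}}
\newcommand{\injdim}{\operatorname{inj\,dim}}
\newcommand{\flatdim}{\operatorname{flat\,dim}}
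\newcommand{\magn}{\operatorname{mag}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\LLambda}{\mathsf{L}\varLambda}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\xra}{\xrightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}

\title[Supports of Matlis duals and complete modules]{Supports of
  Matlis duals and of complete modules over a commutative noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Coassociated prime, derived completion, local homology,
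  Matlis dual, support.}

\subjclass[2020]{13B35; 13D07; 13D45}

\begin{abstract}
  It is proved that the Matlis dual of any module over a commutative
  noetherian local ring has closed support, as conjectured by
  Z\"oschinger, and that the support of a complete module is defined
  by its annihilator, as conjectured by Simon. Both results have
  versions over arbitrary commutative noetherian rings, and the second
  needs only derived completeness. It follows that the conjectured
  dual of Grothendieck's vanishing theorem holds over semilocal rings;
  it is shown to fail over polynomial rings.
\end{abstract}

\maketitle

\section{Introduction}

The support of a finitely generated module over a commutative ring $R$
is the closed subset of $\Spec R$ defined by its annihilator. Without
finite generation, any subset stable under specialization can occur
as a support. For noetherian rings, the only ones considered here
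unless we say otherwise, two kinds of large modules have nevertheless
been expected to have closed support: Matlis duals and complete
modules.

Let $(R,\fm)$ be a local ring, $E$ the injective envelope of $R/\fm$,
and $M^\vee:=\Hom_R(M,E)$ the Matlis dual of an $R$-module $M$. The
associated primes of $M^\vee$ are called the \emph{coassociated}
primes of $M$. In 1988 Z\"oschinger \cite{HZs88} conjectured that
every module has only finitely many minimal coassociated primes;
equivalently, that $M^\vee$ has closed support. He proved this when
the set of coassociated primes is countable; further known cases are
listed in \cite[Remark~2.9]{MHtKDA13}. We prove the conjecture, and
describe the support in terms of the ideal
\begin{equation*}
  \ff(M):=\{r\in R\mid rM \text{ is finitely generated}\}\,.
\end{equation*}
Theorem~\ref{thm:dual} has a statement that covers nonlocal rings as
well.

\begin{theorem}
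  \label{thm:1}
  Let $(R,\fm)$ be a commutative noetherian local ring. For every
  nonzero $R$-module $M$ one has
  $\Supp_R M^\vee=\V(\ff(M))\cup\{\fm\}$. In particular, $M$ has only
  finitely many minimal coassociated primes.
\end{theorem}

The difficulty lies in producing, over a domain, an element of
$M^\vee$ with zero annihilator. Such elements were constructed by
Lyubeznik and Y{\i}ld{\i}r{\i}m \cite{GLbTYl18} for torsion $F$-finite
modules in prime characteristic. In characteristic zero
Mahmut\c{c}epo\u{g}lu \cite{TMh26} recently obtained a corresponding
result for $\mathcal D$-modules from Baire's theorem. These works
concern regular local rings containing a field, and they use the
additional structure on the module.

The second conjecture is due to Simon \cite{AMS90}. In the form in
which it is used by Z\"oschinger \cite{HZs12}, it says that a prime
ideal that is the annihilator of a submodule of an $\fm$-adically
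complete module $N$ is associated to $N$. This is contained in the
next result, which is proved in Section~\ref{sec:complete}.

\begin{theorem}
  \label{thm:2}
  Let $\fa$ be an ideal in a commutative noetherian ring $R$ and $N$ a
  derived $\fa$-complete $R$-module. For every prime ideal $\fp$ that
  does not contain $\fa$ the following assertions hold.
  \begin{enumerate}[\quad\rm(1)]
  \item One has $N_\fp\ne0$ if and only if $\fp$ contains $\Ann_RN$.
  \item One has $\fp\in\Ass_RN$ if and only if $\fp$ is the
    annihilator of a submodule of $N$.
  \end{enumerate}
  If $R$ is local with maximal ideal $\fa$, then they hold for every
  prime ideal $\fp$.
\end{theorem}

Derived complete modules need not be separated, and they include all
local homology modules. The closest earlier result in this generality
is Bhatt's theorem \cite{BBh19}: a derived $\fa$-complete module with
support in $\V(\fa)$ is annihilated by a power of $\fa$. That theorem
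is valid for a finitely generated ideal in any commutative ring,
whereas Theorem~\ref{thm:2} needs the noetherian hypothesis; see
Example~\ref{exa:valuation}.

The \emph{magnitude} of a module, $\magn_RM$, is the supremum of
$\dim R/\fp$ over its coassociated primes $\fp$. Hatamkhani and
Divaani-Aazar \cite{MHtKDA13} conjectured that local homology vanishes
above the magnitude, dually to Grothendieck's theorem for local
cohomology. They verified several cases and related the problem to
Z\"oschinger's conjecture. Corollary~\ref{cor:vanishing} and
Example~\ref{exa:magnitude} settle it as follows.

\begin{theorem}
  \label{thm:3}
  Let $\fa$ be an ideal in a commutative noetherian ring $R$ and $M$
  an $R$-module. If $R$ is semilocal, then $\hh_i^\fa(M)=0$ holds for
  all $i>\magn_RM$. This can fail when $R$ is a polynomial ring in
  three variables over a field.
\end{theorem}

The derived complete setting follows work of Christensen, Iyengar, and Marley
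\cite{CIM19} on rigidity of Ext and Tor. Building on \cite{AMS90},
they let derived completeness take the place of finite generation. The
proof of \cite[Lemma~2.1]{CIM19} reduces a vanishing statement to a
single prime ideal, by way of a maximal counterexample, and then
invokes Nakayama's lemma for derived complete modules. A step like the
first occurs in the proof of Theorem~\ref{thm:1}, and one like the second in that of
Theorem~\ref{thm:2}. The new ingredient is Theorem~\ref{thm:uniform},
which gives uniform annihilators for modules with a complete
filtration. Over a countable ring it is immediate from Baire's
theorem. In general we derive it from a theorem of Bass \cite{HBs71}
on chains of ideals.

The rigidity theorems of \cite{CIM19} combine with
Theorem~\ref{thm:2} to yield one more property that complete modules
share with finitely generated ones; see Theorem~\ref{thm:loci}.

\begin{theorem}
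  \label{thm:4}
  Let $(R,\fm)$ be an excellent local ring and $N$ a derived
  $\fm$-complete $R$-module. The primes $\fp$ with
  $\flatdim_{R_\fp}N_\fp$ finite form an open subset of $\Spec R$, and
  so do the primes with $\injdim_{R_\fp}N_\fp$ finite.
\end{theorem}

\begin{center}
  $\ast \ \ \ast \ \ \ast$
\end{center}
\noindent
From now on $R$ denotes a commutative noetherian ring.
Section~\ref{sec:prelim} collects facts on derived completion and
proves a lemma on sequences of ideals. Uniform annihilators are
obtained in Section~\ref{sec:filtered}, and they are applied to
complete modules and to Matlis duals in
Sections~\ref{sec:complete}--\ref{sec:dual}. The last section contains
examples that mark the limits of these results.

\section{Derived completion and chains of ideals}
\label{sec:prelim}

We write $\bbN$ for the set of positive integers, and ``almost all''
means all but finitely many. A module over a domain is \emph{torsion}
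if each of its elements has nonzero annihilator.

\subsection*{Derived completion}

Let $\fa$ be an ideal in $R$ and $C$ the \v{C}ech complex on a finite
generating set for $\fa$. By \cite[Theorem~(0.3)]{AJL97} the left
derived functor of $\fa$-adic completion is given by
\begin{equation}
  \label{eq:cech}
  \LLambda^\fa(M)\simeq\RHom_R(C,M)\,.
\end{equation}
Its homology modules are the local homology modules $\hh_i^\fa(M)$. A
module $N$ is \emph{derived $\fa$-complete} if the natural morphism
$N\to\LLambda^\fa(N)$ is an isomorphism in the derived category. The
class of such modules contains the $\fa$-adically complete ones, and
it is closed under products, kernels, and cokernels; see
\cite[Tag~091N]{Stacks}. In particular, if $N$ is in this class and
$L$ is finitely generated, then $\Tor_i^R(L,N)$ and $\Ext^i_R(L,N)$
are in it too.

Let $N$ be derived $\fa$-complete and $x$ an element of $\fa$. If $x$
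acts bijectively on a module $G$, then $C\otimes_RG$ is acyclic, so
\eqref{eq:cech} and adjunction give
\begin{equation}
  \label{eq:orthogonal}
  \Ext^*_R(G,N)=0\,.
\end{equation}
If a submodule $L\subseteq N$ satisfies $xL=L$, then each element of
$L$ is the image of $1$ under a homomorphism $R_x\to N$. Thus
\eqref{eq:orthogonal} yields Nakayama's lemma in the form
\begin{equation}
  \label{eq:nak}
  L\subseteq N \ \text{ and }\ xL=L \quad\text{imply}\quad L=0\,.
\end{equation}

\subsection*{Chains of ideals}

Bass \cite{HBs71} proved that \emph{every chain of ideals in a
  commutative noetherian ring is countable}. It follows that every
family of ideals in $R$ has a countable subfamily with the same
intersection: otherwise, transfinite recursion would produce a
strictly descending chain of countable intersections indexed by the
first uncountable ordinal $\omega_1$. We refer to both statements as
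Bass' theorem.

For subsets $A$ and $B$ of $\bbN$ write $B\subseteq^*A$ if
$B\setminus A$ is finite. Given a sequence of ideals
$(\fb_n)_{n\in\bbN}$ and an infinite set $A\subseteq\bbN$, consider
the ideal
\begin{equation*}
  \fb_A:=\{r\in R\mid r\in\fb_n \text{ for almost all } n\in A\}\,.
\end{equation*}
Note that $B\subseteq^*A$ implies $\fb_A\subseteq\fb_B$. We call the
sequence \emph{persistent} if every infinite set $A\subseteq\bbN$ has
an infinite subset $B$ with $\fb_B\ne0$. In that case one can choose
$B\subseteq A$ with $\fb_B$ maximal among these nonzero ideals, and
then one has
\begin{equation}
  \label{eq:stable}
  \fb_{B'}=\fb_B\ne0
  \quad\text{for every infinite set } B'\subseteq^*B\,.
\end{equation}

\begin{lemma}
  \label{lem:diagonal}
  For each $n\in\bbN$ let $\fa_{n,1}\supseteq\fa_{n,2}\supseteq\cdots$
  be ideals in $R$, and set $\fa_n:=\bigcap_j\fa_{n,j}$. If the
  sequence $(\fa_{n,h(n)})_{n}$ is persistent for every function
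  $h\colon\bbN\to\bbN$, then the sequence $(\fa_n)_n$ is persistent.
\end{lemma}

\begin{proof}
  For a function $h$ and an infinite set $B$, let $\fa(h,B)$ be the
  ideal of elements that lie in $\fa_{n,h(n)}$ for almost all
  $n\in B$. If $h'(n)\ge h(n)$ holds for almost all $n$, then one has
  $\fa(h',B)\subseteq\fa(h,B)$.

  Suppose that $(\fa_n)_n$ is not persistent. There is then an
  infinite set $A$ such that each nonzero element of $R$ lies in
  $\fa_n$ for only finitely many $n\in A$. For $\beta<\omega_1$ we
  construct functions $h_\beta$, infinite sets $A_\beta\subseteq A$,
  and nonzero ideals $\fc_\beta$ such that
  \begin{enumerate}[\quad\rm(a)]
  \item $\fa(h_\beta,B)=\fc_\beta$ for every infinite set
    $B\subseteq^*A_\beta$;
  \item $A_\beta\subseteq^*A_\alpha$ and
    $\fc_\beta\subsetneq\fc_\alpha$ for every $\alpha<\beta$.
  \end{enumerate}
  The ideals $\fc_\beta$ will form an uncountable chain, contrary to
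  Bass' theorem.

  Assume that the construction has been carried out for all
  $\alpha<\beta$. For each such $\alpha$ pick a nonzero element
  $r_\alpha\in\fc_\alpha$. It lies outside $\fa_n$ for almost all
  $n\in A$, so there is a function $h'_\alpha\ge h_\alpha$ with
  \begin{equation*}
    r_\alpha\notin\fa_{n,h'_\alpha(n)}
    \quad\text{for almost all } n\in A\,.
  \end{equation*}
  There are only countably many $\alpha<\beta$, and any finite number
  of the sets $A_\alpha$ have infinite intersection, by (b).
  Diagonalizing, one gets a function $h_\beta$ and an infinite set
  $A'\subseteq A$ such that, for each $\alpha<\beta$, one has
  $A'\subseteq^*A_\alpha$ and $h_\beta(n)\ge h'_\alpha(n)$ for almost
  all $n$. As $(\fa_{n,h_\beta(n)})_n$ is persistent,
  \eqref{eq:stable} provides an infinite set $A_\beta\subseteq A'$ and
  a nonzero ideal $\fc_\beta$ that satisfy (a). For $\alpha<\beta$ one
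  now has
  \begin{equation*}
    \fc_\beta=\fa(h_\beta,A_\beta)\subseteq\fa(h'_\alpha,A_\beta)
    \subseteq\fa(h_\alpha,A_\beta)=\fc_\alpha\,.
  \end{equation*}
  The element $r_\alpha$ is not in $\fa(h'_\alpha,A_\beta)$, so (b)
  holds as well.
\end{proof}

\section{Filtered modules}
\label{sec:filtered}

A \emph{complete filtration} on an $R$-module $N$ is a sequence of
submodules $N_1\supseteq N_2\supseteq\cdots$ such that the map
$N\to\varprojlim_jN/N_j$ is bijective. It makes $N$ a complete metric
space in which each $N_j$ is open and closed, and on which the
elements of $R$ act continuously. A closed submodule $L$ has the
complete filtration $(L\cap N_j)_j$.

The proof of the first lemma adapts the classical gliding hump
argument from functional analysis.

\begin{lemma}
  \label{lem:hump}
  Let $R$ be a domain, $D\subseteq R$ a multiplicative set, and $N$ a
  torsion module with a complete filtration. Let $y_1,y_2,\dots$ be
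  elements of $N$, each annihilated by some element of $D$. Assume
  that for every $d\in D$ and every $j$ one has $y_n\in dN_j$ for
  almost all $n$. The sequence $(\Ann_Ry_n)_n$ is then persistent.
\end{lemma}

\begin{proof}
  The ideals $\fa_{n,j}:=\{r\in R\mid ry_n\in N_j\}$ descend with $j$
  and have intersection $\Ann_Ry_n$. Fix a function
  $h\colon\bbN\to\bbN$ and an infinite set $A\subseteq\bbN$. By
  Lemma~\ref{lem:diagonal} it is enough to find an element $r\ne0$
  with $ry_n\in N_{h(n)}$ for infinitely many $n\in A$.

  We choose recursively integers $n_1<n_2<\cdots$ in $A$ and elements
  $c_i\in D$ and $u_i\in N$ that satisfy
  \begin{equation*}
    c_iu_l=0 \ \text{ for } l<i\,,\qquad c_iu_i=y_{n_i}\,,
    \qquad\text{and}\qquad u_i\in N_{j_i}\,,
  \end{equation*}
  where $j_i:=\max\{i,h(n_1),\dots,h(n_{i-1})\}$. Suppose that the
  choices have been made for all $l<i$. As $c_lu_l=y_{n_l}$ holds,
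  each $u_l$ is annihilated by an element of $D$, so some $c_i\in D$
  annihilates $u_1,\dots,u_{i-1}$. By assumption there is an $n_i$ in
  $A$, larger than those already chosen, with $y_{n_i}\in c_iN_{j_i}$.
  This gives $u_i$.

  The series $\sum_iu_i$ converges to an element $w$ of $N$, and for
  each $i$ the difference $w-(u_1+\dots+u_i)$ is in $N_{h(n_i)}$.
  Multiplication by $c_i$ yields
  \begin{equation*}
    c_iw-y_{n_i}\in N_{h(n_i)}\,.
  \end{equation*}
  Since $N$ is torsion, there is an $r\ne0$ with $rw=0$. It follows
  that $ry_{n_i}$ is in $N_{h(n_i)}$ for every $i$.
\end{proof}

\begin{proposition}
  \label{prp:domain}
  Let $R$ be a domain and $N$ a torsion module with a complete
  filtration. One has $\Ann_RN_j\ne0$ for some $j$.
\end{proposition}

\begin{proof}
  We first show that, for some $n$, there is a nonzero element that
  lies in every associated prime of $N_n$. Suppose not. For each $n$
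  the minimal members of $\Ass_RN_n$ then have zero intersection, and
  by Bass' theorem so do countably many of them. As $N$ is torsion
  these primes are nonzero, so finitely many do not suffice. Thus
  there are pairwise incomparable nonzero primes
  $\fp_{n,1},\fp_{n,2},\dots$ with zero intersection, and elements
  $v_{n,i}\in N_n$ with $\Ann_Rv_{n,i}=\fp_{n,i}$. Localization at
  $\fp_{n,i}$ kills $v_{n,l}$ for $l\ne i$, so one has
  \begin{equation*}
    \Ann_R(v_{n,1}+\dots+v_{n,j})=\fp_{n,1}\cap\dots\cap\fp_{n,j}\,.
  \end{equation*}

  Let $D\subseteq R\setminus\{0\}$ be a countable multiplicative set
  that meets every $\fp_{n,i}$. Choose $d_1,d_2,\dots$ in $D$ such
  that each element of $D$ divides almost all $d_n$, and set
  \begin{align*}
    y_{n,j}&:=d_n(v_{n,1}+\dots+v_{n,j})\,,\\
    \fa_{n,j}&:=\Ann_Ry_{n,j}
    =\bigl((\fp_{n,1}\cap\dots\cap\fp_{n,j}):d_n\bigr)\,.
  \end{align*}
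  The element $y_{n,j}$ lies in $d_nN_n$ and is annihilated by an
  element of $D$. For every function $h$, Lemma~\ref{lem:hump}
  therefore applies to the elements $y_{n,h(n)}$ and shows that
  $(\fa_{n,h(n)})_n$ is persistent. By Lemma~\ref{lem:diagonal} the
  ideals $\bigcap_j\fa_{n,j}$ form a persistent sequence. This is
  absurd, since $\bigcap_j\fa_{n,j}=(0:d_n)=0$ holds for every $n$.

  Now let $s\ne0$ lie in every associated prime of $N_n$. The
  localization $(N_n)_s$ is zero, so $N_n$ is the union of the closed
  submodules $(0:_{N_n}s^i)$ for $i\in\bbN$. By Baire's theorem one of
  them has an interior point, and hence it contains some $N_j$.
\end{proof}

\begin{theorem}
  \label{thm:uniform}
  Let $R$ be a commutative noetherian ring, $S\subseteq R$ a
  multiplicative set, and $N$ an $R$-module with a complete
  filtration. If $S^{-1}N=0$ holds, then one has $sN_j=0$ for some
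  $s\in S$ and some $j$.
\end{theorem}

\begin{proof}
  The ideals $\Ann_RN_j$ ascend, so for large $j$ they equal a fixed
  ideal $\fb$. Suppose that $\fb$ does not meet $S$. There is then a
  prime ideal $\fp$, minimal over $\fb$, that does not meet $S$. The
  submodule $(0:_N\fp)$ is closed in $N$, and it is a torsion module
  over $R/\fp$ because $S^{-1}N$ is zero. By
  Proposition~\ref{prp:domain} there are $t\notin\fp$ and $j$ with
  $t(0:_{N_j}\fp)=0$, and we may assume $\Ann_RN_j=\fb$.

  If $v\in N_j$ is annihilated by $\fp^n$, then $\fp^{n-1}v$ is
  contained in $(0:_{N_j}\fp)$, so $tv$ is annihilated by
  $\fp^{n-1}$. By induction one gets $t^n(0:_{N_j}\fp^n)=0$ for all
  $n$. As $\fp$ is minimal over $\fb$, there are $e\notin\fp$ and $n$
  with $e\fp^n\subseteq\fb$, that is,
  $eN_j\subseteq(0:_{N_j}\fp^n)$. Thus $t^ne$ lies in $\fb$ and hence
  in $\fp$, a contradiction.
\end{proof}

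\section{Complete modules}
\label{sec:complete}

The adic filtration on a derived complete module need not be
separated, so Theorem~\ref{thm:uniform} does not apply to it directly.
A further use of Bass' theorem singles out a quotient to which it does
apply.

\begin{proposition}
  \label{prp:divisible}
  Let $S\subseteq R$ be a multiplicative set, $x$ an element of $S$,
  and $N$ an $R$-module with $S^{-1}N=0$. Assume that
  $\Ext^1_R(G,N)=0$ holds for every flat module $G$ on which $x$ acts
  bijectively. There is then an element $s\in S$ such that $tsN=sN$
  holds for all $t\in S$.
\end{proposition}

\begin{proof}
  By Bass' theorem there are elements $t_1,t_2,\dots$ in $S$ with
  \begin{equation}
    \label{eq:countable}
    \bigcap_{j\in\bbN}\Ann_R(N/t_jN)=\bigcap_{t\in S}\Ann_R(N/tN)\,.
  \end{equation}
  The equality persists when $t_j$ is replaced by $xt_j$, so we may
  assume that $x$ divides every $t_j$. Set $s_j:=t_1\cdots t_j$, and
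  let $G$ be the colimit of the system
  \begin{equation*}
    R\xra{\ t_1\ }R\xra{\ t_2\ }R\xra{\ t_3\ }\cdots\,.
  \end{equation*}
  It is flat and $x$ acts bijectively on it, whence $\Ext^1_R(G,N)=0$.

  The module $G$ has a resolution $0\to F\to F\to G\to0$, where $F$ is
  free with basis $e_0,e_1,\dots$ and the first map sends $e_j$ to
  $e_j-t_{j+1}e_{j+1}$. Vanishing of Ext thus means that for any
  $v_0,v_1,\dots$ in $N$ there are $w_0,w_1,\dots$ in $N$ with
  $w_j-t_{j+1}w_{j+1}=v_j$ for all $j\ge0$. These equations give
  \begin{equation*}
    w_0=v_0+s_1v_1+\dots+s_{j-1}v_{j-1}+s_jw_j
    \quad\text{for all } j\ge1\,.
  \end{equation*}
  Every element of $N':=\varprojlim_jN/s_jN$ is represented by a
  series $v_0+s_1v_1+\cdots$, so the map $N\to N'$ is surjective. In
  particular, one has $S^{-1}N'=0$.

  The kernels $N'_j$ of the maps $N'\to N/s_jN$ form a complete
  filtration on $N'$, and $N'_j$ contains $s_jN'$. By
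  Theorem~\ref{thm:uniform} some $s\in S$ therefore annihilates $N'$.
  This means that $sN\subseteq s_jN\subseteq t_jN$ holds for all $j$,
  and \eqref{eq:countable} yields $sN\subseteq tN$ for all $t\in S$.
  Replace $t$ by $ts$ to finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
  Choose an element $x\in\fa\setminus\fp$.

  (1) If $\fp$ does not contain $\Ann_RN$, then $N_\fp$ is zero.
  Conversely, assume $N_\fp=0$. By \eqref{eq:orthogonal} one can apply
  Proposition~\ref{prp:divisible} with $S=R\setminus\fp$ to get an
  element $s\notin\fp$ with $xsN=sN$. Now \eqref{eq:nak} yields
  $sN=0$.

  (2) An associated prime is the annihilator of a cyclic submodule.
  Conversely, if $\fp$ is the annihilator of some submodule, then it
  is the annihilator of $(0:_N\fp)\cong\Hom_R(R/\fp,N)$. This module
  is derived $\fa$-complete, so by (1) its localization at $\fp$ is
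  nonzero. Hence it contains an element with annihilator $\fp$.

  For the maximal ideal of a local ring both assertions hold for any
  module.
\end{proof}

A module $N$ is \emph{cotorsion} if $\Ext_R^1(G,N)=0$ holds for every
flat module $G$. The case $x=1$ of Proposition~\ref{prp:divisible}
extends to noetherian domains the description of torsion cotorsion
abelian groups that goes back to Baer and Fomin; see
\cite[\S54]{LFc70}.

\begin{corollary}
  Let $R$ be a noetherian domain. If an $R$-module $N$ is both torsion
  and cotorsion, then $rN$ is divisible for some $r\ne0$. \qed
\end{corollary}

\begin{remark}
  \label{rem:rigidity}
  Let $N$ be an $R$-module, $\fp$ a prime ideal, and $k(\fp)$ the
  residue field of $R_\fp$. By \cite[Theorem~4.1]{CIM19}, if
  $\Tor_n^R(k(\fp),N)=0$ holds for some $n\ge\dim R_\fp$, then one has
  \begin{equation*}
    \sup\{i\mid\Tor^R_i(k(\fp),N)\ne0\}
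    =\depth R_\fp-\depth_{R_\fp}N_\fp\le\dim R_\fp\,.
  \end{equation*}
  By \cite[Proposition~3.2]{CIM19}, if
  $\Ext^n_{R_\fp}(k(\fp),N_\fp)=0$ holds for some $n\ge\dim R_\fp$,
  then
  \begin{equation*}
    \sup\{i\mid\Ext^i_{R_\fp}(k(\fp),N_\fp)\ne0\}
    =\depth R_\fp-\width_{R_\fp}N_\fp\le\dim R_\fp\,.
  \end{equation*}
  Moreover, for a prime $\fq$ the flat dimension, respectively the
  injective dimension, of $N_\fq$ over $R_\fq$ is the supremum of the
  left-hand sides above as $\fp$ ranges over the primes contained in
  $\fq$; see \cite[Propositions~5.3.F and 5.3.I]{LLAHBF91}.
\end{remark}

In the next proof Theorem~\ref{thm:2} controls finitely many Tor or
Ext modules at a time, and rigidity makes that sufficient. The
hypothesis on $R$ holds for excellent rings, so the result contains
Theorem~\ref{thm:4}. For the injective dimension of finitely generated
modules over such rings, see Takahashi \cite{RTk06}.

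\begin{theorem}
  \label{thm:loci}
  Let $(R,\fm)$ be a local ring such that for every prime $\fp$ the
  regular locus of $R/\fp$ contains a nonempty open set. For every
  derived $\fm$-complete $R$-module $N$ the following subsets of
  $\Spec R$ are open:
  \begin{equation*}
    \{\fq\mid\flatdim_{R_\fq}N_\fq<\infty\}\quad\text{and}\quad
    \{\fq\mid\injdim_{R_\fq}N_\fq<\infty\}\,.
  \end{equation*}
\end{theorem}

\begin{proof}
  Set $d:=\dim R$ and $X:=\{\fp\mid\Tor^R_{d+1}(k(\fp),N)\ne0\}$. By
  Remark~\ref{rem:rigidity} the modules $\Tor_n^R(k(\fp),N)$ with
  $n>d$ are all nonzero for $\fp\in X$ and all zero for
  $\fp\notin X$. Hence $\flatdim_{R_\fq}N_\fq$ is infinite precisely
  when $\fq$ contains a member of $X$. It thus suffices to prove that
  $X$ contains the generic point $\fp$ of each irreducible component
  of its closure.

  Suppose that such a $\fp$ is not in $X$. The set $X\cap\V(\fp)$ is
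  dense in $\V(\fp)$, so one has $\fp\ne\fm$. The modules
  $\Tor_j^R(R/\fp,N)$ are derived $\fm$-complete, and for $j>d$ they
  vanish at $\fp$. By Theorem~\ref{thm:2} and the hypothesis on $R$
  there is an element $s\notin\fp$ such that $(R/\fp)_s$ is regular and
  \begin{equation*}
    s\Tor_j^R(R/\fp,N)=0\quad\text{for } d+1\le j\le 2d+1\,.
  \end{equation*}
  Choose $\fq$ in $X\cap\V(\fp)$ with $s\notin\fq$. The ring
  $Q:=(R/\fp)_\fq$ has global dimension at most $d$. In the spectral
  sequence
  \begin{equation*}
    \Tor_i^Q\bigl(k(\fq),\Tor_j^R(R/\fp,N)_\fq\bigr)
    \Longrightarrow\Tor^R_{i+j}(k(\fq),N)
  \end{equation*}
  every term with $i+j=2d+1$ is therefore zero. Thus
  $\Tor^R_{2d+1}(k(\fq),N)$ vanishes, which contradicts $\fq\in X$.

  For the injective dimension set
  $X:=\{\fp\mid\Ext_{R_\fp}^{d+1}(k(\fp),N_\fp)\ne0\}$. The same
  argument applies, with the derived complete modules
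  $\Ext_R^j(R/\fp,N)$ and the spectral sequence
  \begin{equation*}
    \Ext^i_Q\bigl(k(\fq),\Ext^j_R(R/\fp,N)_\fq\bigr)
    \Longrightarrow\Ext_{R_\fq}^{i+j}(k(\fq),N_\fq)\,.\qedhere
  \end{equation*}
\end{proof}

\section{Matlis duals}
\label{sec:dual}

In this section $R$ need not be local. Let $E$ be the direct sum of
the injective envelopes of the modules $R/\fm$, for $\fm$ in the set
$\Max R$ of maximal ideals. It is an injective cogenerator, and we set
$M^\vee:=\Hom_R(M,E)$.

As $R$ is noetherian, $\ff(M)$ is an ideal and $\ff(M)M$ is finitely
generated. For a submodule $L$ of $M$ one has
\begin{equation}
  \label{eq:f}
  \ff(L)\,\ff(M/L)\subseteq\ff(M)\subseteq\ff(M/L)\,.
\end{equation}
The second inclusion is clear. For the first, note that $r\in\ff(M/L)$
implies $rM\subseteq K+L$ with $K$ finitely generated. For
$r'\in\ff(L)$ the module $r'rM$ is then contained in the finitely
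generated module $K+r'L$.

\begin{lemma}
  \label{lem:dual}
  Let $R$ be a domain, $I$ an injective cogenerator, and $M$ an
  $R$-module. If $\Hom_R(M,I)$ is torsion, then one has $\ff(M)\ne0$.
\end{lemma}

\begin{proof}
  Since $I$ is injective, $\Hom_R(L,I)$ is torsion for every
  subquotient $L$ of $M$. The module $I$ is faithful, so by Bass'
  theorem it has a countable subset with zero annihilator. Thus
  $\Hom_R(R^{(\bbN)},I)\cong I^\bbN$ is not torsion; for local rings
  compare \cite[Remark~6.2]{CIM19}. It follows that $M$ has finite
  rank. Choose a finitely generated submodule $F$ of $M$ with $M/F$
  torsion. It suffices to show that $\Ann_R(M/F)$ is nonzero, for that
  ideal is contained in $\ff(M)$.

  By Bass' theorem $M/F$ has a countably generated submodule $T$ with
  the same annihilator. Write $T$ as the union of finitely generated
  submodules $T_1\subseteq T_2\subseteq\cdots$, and set
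  \begin{equation*}
    N:=\Hom_R(T,I)\quad\text{and}\quad N_j:=\Hom_R(T/T_j,I)\,.
  \end{equation*}
  One has $N/N_j\cong\Hom_R(T_j,I)$, so the $N_j$ form a complete
  filtration on the torsion module $N$. By
  Proposition~\ref{prp:domain} some $N_j$ has nonzero annihilator. So
  does $N/N_j$, as $T_j$ is finitely generated and torsion. Hence
  $\Ann_RN$ is nonzero, and it equals $\Ann_RT$ because $I$ is a
  cogenerator.
\end{proof}

The next result contains Theorem~\ref{thm:1}. The reduction to a prime
ideal resembles that in the proof of \cite[Lemma~2.1]{CIM19}.

\begin{theorem}
  \label{thm:dual}
  Let $R$ be a commutative noetherian ring. For every $R$-module $M$
  there are inclusions
  \begin{equation*}
    \V(\ff(M))\subseteq\Supp_RM^\vee\subseteq\V(\ff(M))\cup\Max R\,.
  \end{equation*}
  In particular, if $R$ is semilocal, then $\Supp_RM^\vee$ is closed.
\end{theorem}

\begin{proof}
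  Let $\fp$ be a prime that contains $\ff(M)$. Choose $\fq$ maximal
  among the ideals with $\ff(M/\fq M)\subseteq\fp$, and set
  $L:=M/\fq M$. One has $\fq\subseteq\ff(L)\subseteq\fp$. For
  $a\notin\fq$ maximality gives $\ff(L/aL)\not\subseteq\fp$, so
  \eqref{eq:f} yields
  \begin{equation}
    \label{eq:aL}
    \ff(aL)\subseteq\fp\quad\text{for every } a\notin\fq\,.
  \end{equation}
  If $a,b\notin\fq$ satisfied $ab\in\fq$, then $aL$ would be a
  quotient of $L/bL$. This would give
  $\ff(L/bL)\subseteq\ff(aL)\subseteq\fp$, contrary to maximality.
  Hence $\fq$ is prime.

  By \eqref{eq:aL} none of the modules $aL$ with $a\notin\fq$ is
  finitely generated. Apply Lemma~\ref{lem:dual} to the domain $R/\fq$
  and its injective cogenerator $\Hom_R(R/\fq,E)$ to see that $L^\vee$
  has an element with annihilator $\fq$. As $L^\vee$ is a submodule of
  $M^\vee$ and $\fq$ is contained in $\fp$, the prime $\fp$ is in the
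  support of $M^\vee$.

  For the second inclusion let $\fp$ be a nonmaximal prime, and assume
  that there is an element $s$ in $\ff(M)\setminus\fp$. In the exact
  sequence
  \begin{equation*}
    0\lra(M/sM)^\vee\lra M^\vee\lra(sM)^\vee\lra0
  \end{equation*}
  the left-hand module is annihilated by $s$, and the right-hand one
  embeds in $E^n$ for some $n$. Since $E_\fp$ is zero, so is
  $(M^\vee)_\fp$.
\end{proof}

\begin{remark}
  Over a complete local domain the only faithful submodule of $E$ is
  $E$ itself. Thus every module $M$ over such a ring maps onto $E$,
  unless $rM$ is finitely generated for some $r\ne0$.
\end{remark}

In general, the set $\Coass_RM$ of coassociated primes consists of the
prime ideals that are annihilators of artinian quotients of $M$. If
$R$ is semilocal, then it equals $\Ass_RM^\vee$. Indeed, $E$ is then
artinian, and every artinian module embeds in some $E^n$; and a prime
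that is a finite intersection of annihilators of maps $M\to E$ equals
one of them. Over a semilocal ring one thus has
$\magn_RM=\dim\Supp_RM^\vee$, so the first assertion of
Theorem~\ref{thm:3} is a case of the next result.

\begin{corollary}
  \label{cor:vanishing}
  Let $\fa$ be an ideal in a commutative noetherian ring $R$ and $M$
  an $R$-module. One has $\hh_i^\fa(M)=0$ for all
  $i>\dim\Supp_RM^\vee$.
\end{corollary}

\begin{proof}
  We may assume $M\ne0$, so that $i$ is positive. Set $\ff:=\ff(M)$
  and $Q:=R/\ff$; Theorem~\ref{thm:dual} gives $i>\dim Q$. Completion
  is exact on finitely generated modules, so one has
  $\hh_i^\fa(\ff M)=0$. It remains to show that $\hh_i^\fa(M/\ff M)$
  vanishes. From \eqref{eq:cech} and adjunction one gets
  \begin{equation*}
    \LLambda^\fa(M/\ff M)\simeq\RHom_Q(Q\otimes_RC,M/\ff M)\,.
  \end{equation*}
  By Grothendieck's vanishing theorem $Q\otimes_RC$ has no cohomology
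  in degrees above $\dim Q$. Hence the complex on the right has no
  homology in degrees above $\dim Q$.
\end{proof}

\section{Examples}
\label{sec:exa}

The first example, with $d=2$, completes the proof of
Theorem~\ref{thm:3}.

\begin{example}
  \label{exa:magnitude}
  Let $d\ge2$, set $P:=\bbQ[x_1,\dots,x_d]$ and $R:=P[z]$, and
  consider
  \begin{equation*}
    \fa:=(x_1,\dots,x_d)R\quad\text{and}\quad
    M:=\bigoplus_{n\in\bbN}R/(x_1^n,\dots,x_d^n,z-n)\,.
  \end{equation*}
  We claim that $\magn_RM=0$ and $\hh^\fa_{d-1}(M)\ne0$ hold.

  The summands have finite length and are supported at distinct
  maximal ideals. An artinian module has finite support, so every
  artinian quotient of $M$ has finite length. This gives $\magn_RM=0$.

  Over $P$, the \v{C}ech complex on $x_1,\dots,x_d$ has cohomology
  only in degree $d$, namely
  $H:=\varinjlim_nP/(x_1^n,\dots,x_d^n)$. Hence \eqref{eq:cech} and
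  adjunction yield $\hh^\fa_{d-1}(M)\cong\Ext^1_P(H,M)$. As a
  $P$-module $M$ is $\bigoplus_nP/(x_1^n,\dots,x_d^n)$, so the
  standard presentation of the colimit is an exact sequence of
  $P$-modules
  \begin{equation*}
    0\lra M\lra M\lra H\lra0\,.
  \end{equation*}
  It does not split, since one has $x_1H=H\ne0$ and
  $\bigcap_nx_1^nM=0$.
\end{example}

\begin{example}
  The primes that contain $\fa$ have to be excluded in
  Theorem~\ref{thm:2}. Let $x$ act as zero on $N:=\bbQ/\bbZ$. This
  $\bbZ[x]$-module is $(x)$-adically complete and has annihilator
  $(x)$, yet $N_{(x)}$ is zero. Likewise, the last assertion in
  Theorem~\ref{thm:dual} fails over $\bbZ$, as the support of
  $\bbZ^\vee\cong\bbQ/\bbZ$ is not closed.
\end{example}

\begin{example}
  \label{exa:valuation}
  Let $A$ be a valuation domain whose value group has uncountable
  cofinality, let $K$ be its field of fractions, and set $T:=K/A$. The
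  module $T$ is faithful, but each of its countable subsets has
  nonzero annihilator. Over the nonnoetherian domain $A[x]$ the module
  $T[[x]]$ is therefore $(x)$-adically complete, faithful, and
  torsion. Thus the conclusion of Theorem~\ref{thm:2} fails at the
  zero ideal.
\end{example}

\begin{example}
  Let $(R,\fm)$ be a local ring and $N$ the product of the
  $\fm$-adic completions of the modules $R/\fp$ for $\fp\in\Spec R$;
  it is derived $\fm$-complete. For each prime $\fp$ the module
  $N_\fp$ has $k(\fp)$ as a direct summand. Both sets in
  Theorem~\ref{thm:loci} therefore equal the regular locus of $R$, so
  the conclusion of that theorem forces this locus to be open.
\end{example}

Let $M$ be an $\fm$-adically separated module over a local ring
$(R,\fm)$, with completion $\widehat M$. By Theorem~\ref{thm:2}, every
prime that is the annihilator of a submodule of $M$ is associated to
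$\widehat M$. This is the inclusion that Z\"oschinger \cite{HZs12}
obtained conditionally on Simon's conjecture. He proved the reverse
inclusion in several cases, among them $\dim R\le1$. It fails in
dimension two.

\begin{example}
  Let $k$ be a field, set $R:=k[[x,y]]$, and consider the submodule
  $L:=R+xR_y$ of $R_y$. The submodule $xR_y$ is $y$-divisible and one
  has $L/xR_y\cong R/(x)$, whence $\widehat L\cong R/(x)$.

  Choose a surjection $F\to R_y$ with $F$ free, let $K$ be its kernel,
  and let $M$ be the preimage of $L$. As $R_y$ is flat and $y$ acts
  bijectively on it, the composite
  \begin{equation*}
    K/\fm^nK\lra M/\fm^nM\lra F/\fm^nF
  \end{equation*}
  is bijective for every $n$. The first map has cokernel $L/\fm^nL$,
  so the natural map $M/\fm^nM\to F/\fm^nF\oplus L/\fm^nL$ is
  bijective. This gives $\widehat M\cong\widehat F\oplus R/(x)$, so
  $(x)$ is associated to $\widehat M$. On the other hand, $M$ is a
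  submodule of $F$. Hence it is separated, and each of its nonzero
  submodules has zero annihilator.
\end{example}

\end{document}
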